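\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,comma]{natbib}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem*{ass*}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ub}{\overline{U}}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}
\title{Choice with Endogenous Attributes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Models of context-dependent choice distort the weights on attributes that the modeler must specify in advance. We show that the distortion reveals the attributes. The choices of a salient thinker with three or more attributes determine how many she uses, what they are, which stand out, and how she weights them, even when her reference point is an unknown function of the menu. Under a range condition, they determine the reference point too. With two attributes identification can fail, but observing one of them, such as price, restores it. Attributes are also identified under focusing and relative thinking and, when there are at least three, in a class of models that includes loss aversion and continuous salience.
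\end{abstract}
\maketitle

\begin{quote}
``\textit{[A]ny two entities can be arbitrarily similar or dissimilar by changing the criterion of what counts as a relevant attribute.}'' --\citet{MM85}
\end{quote}

\section{Introduction}

One traveler treats the fare and the baggage fee as two attributes of a flight, and another sees only their sum. A shopper may describe a box of cereal by its size and its price, or by its size and its price per ounce. A job candidate reduces a ten-page offer to a few considerations that even she might struggle to name. For a neoclassical decision maker (DM), these descriptions are irrelevant. In models of salience \citep{BGS13}, focusing \citep{KS13}, relative thinking \citep{BRS21}, and loss aversion \citep{TK91}, they drive the predictions. The same fee can be overweighted or neglected depending on the attribute to which it belongs.

The attributes are therefore a free parameter of these models, and existing foundations assume that it is known. \citet{EM22}, henceforth EM, introduce the Categorical Thinking Model (CTM) and use it to axiomatize the two-attribute salience model of \citet{BGS13} (BGS). They show that choices reveal which attribute is salient, provided that the modeler knows both the attributes and the rule that generates the reference point. This leaves a basic question open. Could two modelers explain the same choices with different attributes and different reference points, and so reach different conclusions about what the DM attends to and what is good for her?

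We show that with three or more attributes they cannot. Our modeler observes choices from finite menus and knows only which alternatives are close to one another. The DM converts alternatives into attributes by an unknown map that may be nonlinear and many-to-one. Theorem \ref{thm:main}, the main result, shows that the choices of a salient thinker identify this map up to the labels and units of the attributes. They also identify the number of attributes, their salience ranking, and their weights. For the usual parametric weights, they identify her undistorted utility. Theorem \ref{thm:ref} recovers the reference point of each menu without a functional form for the rule that generates it.

The threshold of three is sharp. We construct two salient thinkers, each with two attributes, who choose identically from every menu but differ in their attributes, in the strength of their bias, and in their undistorted preferences. The ambiguity disappears when one attribute is observed. In the standard application, knowing that price is an attribute is enough to recover subjective quality.

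The conclusion extends beyond CTM. Under focusing or relative thinking, choices over an entirely unstructured set identify any number $n\ge2$ of attributes (Theorem \ref{thm:range}). More generally, suppose that frames distort each of three or more smooth attributes separately and by a bounded amount. Then the DM's set of preferences identifies the attributes, whatever the psychology behind the distortion and even if the frames are unobserved (Theorem \ref{thm:frames}).

These are identification theorems, and we do not offer a new axiomatization. EM's axioms take attributes and a reference rule as inputs. Our results give conditions under which the data admit at most one candidate for those inputs.

After a short review of the psychology, Section \ref{sec:model} sets up the model. Section \ref{sec:cat} recovers categories, and Section \ref{sec:bgs} uses them to recover a salient thinker's attributes and reference points. Section \ref{sec:other} treats the other models, and Section \ref{sec:lit} discusses related work. All proofs are in the appendices.

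\subsection{Psychology of Attributes}
Psychologists have long distinguished the dimensions that an experimenter manipulates from those that a subject perceives. \citet{Sh64} and \citet{Ga74} contrast stimuli whose dimensions are attended to separately with those perceived as a whole. \citet{SGT98} argue that people create new features as they learn to categorize, and \citet{GS01} find that subjects can learn to attend to arbitrarily constructed dimensions of faces. This evidence suggests that attributes vary across people and cannot be read off a physical description. We accordingly treat them as subjective.

\section{Model}\label{sec:model}

Alternatives belong to a connected topological space $Z$, such as a space of physical descriptions. A \emph{menu} is a nonempty finite subset of $Z$. The modeler observes a choice correspondence $c$, with $\emptyset\ne c(S)\subseteq S$ for every menu $S$.

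\begin{defn}
An \emph{attribute map} is a continuous, open surjection $f=(f_1,\dots,f_n)$ from $Z$ to a product $X=I_1\times\dots\times I_n$ of nonempty open intervals, where $n\ge2$.
\end{defn}

We measure attributes in utility units, so $f_i$ plays the role of EM's $u_i(x_i)$. Surjectivity says that attributes can be varied independently. Openness says that a small change in attributes can be achieved by a small change in the alternative. The modeler observes none of $n$, $X$, and $f$.

A \emph{reference generator} $A$ maps finitely supported distributions on $X$ into $X$. For a menu or finite list $B$ of alternatives, let $\mu_B$ be the empirical distribution of $f$ on $B$. The reference point is $r(B)=A(\mu_B)$. Say that $A$ is \emph{continuous at} $\mu$ if $A(\mu_m)\to A(\mu)$ whenever $\mu_m\to\mu$ weakly and the supports lie in one compact subset of $X$. We require only that $A$ send the point mass at each $x$ to $x$, and that it be continuous at point masses. Thus a menu made up almost entirely of near copies of one alternative has a reference point near that alternative.

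A list $B$ is \emph{regular} if $A$ is continuous at $\mu_B$. Every list is regular when $A$ is an average, whether of utilities or of the underlying quantities, with any continuous positive weights. For the median, every list of odd length is regular.

\subsection{Categorical Thinking}
The following is a version of EM's Strong CTM with subjective attributes.

\begin{defn}\label{def:cat}
A \emph{categorical representation} of $c$ consists of an attribute map $f$, a reference generator $A$, and finitely many sets $\Omega^k\subseteq X\times X$ and functions $U^k:X\to\R$ such that:
\begin{enumerate}
\item the $\Omega^k$ are disjoint and open, and $\{r:(x,r)\in\bigcup_k\Omega^k\}$ is dense for every $x$;
\item the $U^k$ are continuous, and no two order a nonempty open set identically; and
\item $c(S)=\argmax_{z\in S}V(f(z)|r(S))$ for every $S$, where $V(x|r)=U^k(x)$ on $\Omega^k$ and $V(x|r)\le \Ub(x):=\max_kU^k(x)$ everywhere.
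\end{enumerate}
\end{defn}

We say that $z$ is \emph{in category $k$ against $B$} if $(f(z),r(B))\in\Omega^k$. Condition (2) says that categories affect trade-offs. Condition (3) allows an uncategorized alternative to receive any value up to its best category value, so any tie-breaking or averaging is permitted.

We write $U^k(z)$ for $U^k(f(z))$, and similarly for $\Ub$. An alternative $z$ in category $k$ against $B$ is \emph{exposed} if $U^k(z)>\Ub(b)$ for every $b$ in $B$. An exposed alternative beats the members of $B$ however they are categorized. Since choices carry little information about alternatives that always lose, we impose the following on every categorical representation.

\begin{ass*}[Structure]
For every $x\in X$ and category $k$, there is an $r$ with $(x,r)\in\Omega^k$ and $U^k(x)>\Ub(r)$.
\end{ass*}

\subsection{Salient Thinking}
A \emph{salience function} $\sigma_i:I_i\times I_i\to\R_+$ is continuous, symmetric, zero on the diagonal, and increasing in contrast: $\sigma_i(s,t)<\sigma_i(\hat s,\hat t)$ whenever $s\le t$ and $[s,t]\subsetneq[\hat s,\hat t]$. A \emph{ranking} $\pi$ assigns to each attribute $i$ a distinct rank $\pi(i)\in\{1,\dots,n\}$.

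\begin{defn}
A \emph{BGS representation} is a categorical representation in which each $I_i$ is unbounded above or below, the categories are the $n!$ rankings, and
\[
\Omega^\pi=\{(x,r):\sigma_i(x_i,r_i)>\sigma_j(x_j,r_j)\text{ whenever }\pi(i)<\pi(j)\},\qquad U^\pi(x)=w^\pi\cdot x,
\]
for salience functions $\sigma_i$ and pairwise non-proportional weight vectors $w^\pi\gg0$.
\end{defn}

The leading case has \emph{geometric weights} \citep{BGS12,BGS13}:
\[
w_i^\pi=\frac{\theta_i\delta^{\pi(i)}}{\sum_j\theta_j\delta^{\pi(j)}},\qquad \theta\gg0,\quad 0<\delta<1 .
\]
Here $\delta$ measures the distortion and $\theta\cdot f$ is the DM's \emph{undistorted utility}.

\subsubsection*{Remarks on the model}
Structure holds for any salience functions when every $I_i$ is unbounded below. To see this, start from $r=x$, lower the attribute that should rank first by a large amount, and then adjust the others slightly. It also holds when each $I_i$ is $(0,\infty)$, $(-\infty,0)$, or $\R$ and $\sigma_i(s,t)\to\infty$ as $t\downarrow\inf I_i$. In that case all sufficiently low $r$ satisfy $\min_\pi U^\pi(x)>\Ub(r)$, and they generate every ranking.

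The second case covers the usual specifications. Salience functions that are homogeneous of degree zero are all ordinally equivalent to the absolute log ratio (EM, Theorem 5), and linear, power, and logarithmic utilities have the required ranges.\footnote{References to numbered results in EM follow the February 2021 version of arXiv:2005.05196.}

\section{Revealing Categories}\label{sec:cat}

We compare two representations of the same $c$ and mark the components of the second with primes. They may have different numbers of attributes and different reference generators. Our first result shows that they nonetheless have the same categories.

\begin{thm}\label{thm:cat}
Given two categorical representations of $c$, there is a bijection $\tau$ between their categories such that:
\begin{enumerate}
\item $U^k\circ f$ and $U'^{\tau k}\circ f'$ order some neighborhood of each alternative identically; and
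\item if $B$ is regular in both representations, $z$ is in categories $k$ and $l$ against $B$ in the first and second, and $z$ is exposed in either, then $l=\tau k$.
\end{enumerate}
\end{thm}

The argument builds on two ideas from EM. Local trade-offs distinguish categories (their Proposition 1), and a few alternatives can be added to a large menu with little effect on its reference point (their Section 5). We fill a menu with near copies of $B$ and add two alternatives close to $z$. The choice between those two reveals the trade-offs that the DM applies to $z$ against $B$. This experiment can be run without knowing $f$ or $A$.

\section{BGS Model and Attributes}\label{sec:bgs}

Theorem \ref{thm:cat} delivers categories without names. It does not say which attribute is salient in a category, or what the attributes are. We now show that this information is contained in the way the categories fit together.

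Write $s_i(z,b)=\sigma_i(f_i(z),f_i(b))$. Two BGS representations are \emph{equivalent} if $n=n'$ and, after relabeling attributes, there are constants $a_i,\gamma>0$ and $\kappa_i,\eta$ such that
\begin{enumerate}
\item[(E1)] $f_i'=a_if_i+\kappa_i$ for every $i$;
\item[(E2)] $s_i(z,b)>s_j(z,b)\iff s'_i(z,b)>s'_j(z,b)$ for all $i,j$ and all $z,b\in Z$; and
\item[(E3)] $w'^\pi\cdot f'=\gamma\, w^\pi\cdot f+\eta$ for every $\pi$.
\end{enumerate}
These conditions leave only the choice of labels and scales.

\begin{thm}\label{thm:main}
If $c$ has a BGS representation with at least three attributes, then every BGS representation of $c$ is equivalent to it.
\end{thm}

For a neoclassical DM who maximizes $\sum_if_i$, any attributes with the same sum explain behavior equally well. Theorem \ref{thm:main} shows that an arbitrarily small salience distortion removes this indeterminacy. Attributes cannot be split, merged, or mixed without changing some choice, even if the salience functions, weights, and reference generator are all adjusted to compensate.

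The proof reconstructs the attributes in stages. The number of categories is $n!$, which reveals $n$. Two categories meet with no third one nearby only when their rankings differ by a swap of neighboring attributes. Distances in the resulting graph show which categories agree on the order of a given pair of attributes. This reveals when two alternatives coincide in that pair: replacing one with the other never changes the pair's order. Finally, a single attribute is what two overlapping pairs have in common. The last stage is impossible with only two attributes.

\begin{cor}\label{cor:welfare}
Equivalent representations with geometric weights have the same $\delta$ and, up to a positive affine transformation, the same undistorted utility. In particular, both are identified when $n\ge3$.
\end{cor}

\subsection{Reference points}
Once the attributes are known, the reference level of an attribute can be located as the level at which it stops standing out.

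\begin{thm}\label{thm:ref}
Take two BGS representations of $c$ with $n\ge3$, labeled as in (E1), and a menu $B$ that is regular in both. If $I_k$ is unbounded above for some $k\neq i$, then $r'_i(B)=a_ir_i(B)+\kappa_i$.
\end{thm}

Hence, if two attributes are unbounded above and the generators are continuous, choices identify the reference point of every menu. Whether the DM uses the arithmetic average, a geometric one, or one that favors cheap products becomes an empirical question.

\subsection{Two attributes}
Theorem \ref{thm:main} is false for $n=2$.

\begin{example}\label{ex:two}
Let $Z=\R^2$. Two DMs use the salience function $|s-t|$ for both attributes, take the average as the reference point, and value uncategorized alternatives by averaging their two category utilities. Their attributes and geometric weights are
\begin{align*}
f(z)&=(z_1,z_2), & \theta&=(\tfrac23,\tfrac13), & \delta&=\tfrac12,\\
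f'(z)&=\tfrac18(7z_1+z_2,\ z_1+7z_2), & \theta'&=(\tfrac34,\tfrac14), & \delta'&=\tfrac13 .
\end{align*}
The map $f'$ is linear, so it commutes with averaging. For any deviation $d$ from the average,
$f_1'(d)^2-f_2'(d)^2=\tfrac34(d_1^2-d_2^2)$,
so the two DMs always agree on the category. Both value $z$ at $\frac45z_1+\frac15z_2$ when attribute 1 is salient and at $\frac12z_1+\frac12z_2$ when attribute 2 is. They therefore make the same choices from every menu. Yet their undistorted utilities are proportional to $2z_1+z_2$ and $11z_1+5z_2$.
\end{example}

The example mixes both attributes; up to scale, $f'$ is a Lorentz transformation. The next result shows that mixing both is necessary. Call $A$ \emph{coordinatewise} if $A_i(\mu)$ depends only on the $i$th marginal of $\mu$.

\begin{proposition}\label{prop:two}
Two BGS representations of $c$ with two attributes are equivalent if $f_2'$ is a strictly increasing function of $f_2$. Suppose in addition that both generators are continuous and coordinatewise, that some $I_i$ is unbounded above, and that $\sigma_i(s,t)\to\infty$ as $s\uparrow\sup I_i$ for all $i$ and $t$. Then $r_i'(B)=a_ir_i(B)+\kappa_i$ for every $i$ and $B$.
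\end{proposition}

The price--quality model of BGS has $I_1=(0,\infty)$ and $I_2=(-\infty,0)$, and it meets the additional conditions. A modeler who knows only that price is one of the attributes can therefore recover perceived quality, the reference price and quality, and $\delta$.

\section{Other Models of Context Dependence}\label{sec:other}

As EM point out, models whose weights vary continuously with the context lie outside CTM. They have no category boundaries to exploit, so they call for different arguments.

\subsection{Focusing and Relative Thinking}
In this subsection, $Z$ is any set and $f:Z\to X$ is any surjection onto a product of $n\ge2$ nonempty open intervals. Let $\Delta_i(S)=\max_Sf_i-\min_Sf_i$. A \emph{range representation} of $c$ consists of $f$ and strictly monotone, strictly positive functions $g_i$ on $(0,\infty)$ such that
\[
c(S)=\argmax_{z\in S}\sum_{i:\,\Delta_i(S)>0}g_i(\Delta_i(S))\,f_i(z).
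\]
Increasing $g_i$ correspond to focusing \citep{KS13} and decreasing $g_i$ to relative thinking \citep{BRS21}. Define
\[
[S]=\bigl\{z:\ c(T\cup\{z\})\cap T\text{ is empty or equals }c(T)\text{ for every menu }T\supseteq S\bigr\}.
\]
These are the alternatives that can never act as a decoy once $S$ is available. The definition refers only to choices.

\begin{thm}\label{thm:range}
In any range representation of $c$,
\[
[S]=\{z:\min\nolimits_Sf_i\le f_i(z)\le\max\nolimits_Sf_i\text{ for all }i\}.
\]
Any two range representations of $c$ have $n=n'$. After relabeling, there are constants $a_i,\gamma>0$ and $\kappa_i$ such that $f_i'=a_if_i+\kappa_i$ and $a_ig_i'(a_i\Delta)=\gamma g_i(\Delta)$ for every $i$ and every feasible range $\Delta>0$.
\end{thm}

In particular, no redescription of the attributes turns a focuser into a relative thinker. If each representation uses one weighting function for all attributes, with a finite positive limit at zero, then letting $\Delta\to0$ shows that the $a_i$ are equal. Undistorted utility $\sum_if_i$ is then identified as well.

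\subsection{Loss Aversion and Continuous Salience}
We now take the primitive to be the set $\mathcal P$ of preferences that the DM displays across frames, as in \citet{SR08}. The modeler need not know which frame produced which preference. Let $Z$ be a connected open subset of $\R^N$. An attribute map is \emph{smooth} if it is continuously differentiable, its derivative has rank $n$ everywhere, and each $f_i$ has connected level sets.

\begin{defn}
A \emph{separable representation} of $\mathcal P$ consists of a smooth attribute map and sets $\mathcal V_i$ of functions on $I_i$, each with finite, positive one-sided derivatives everywhere, such that:
\begin{enumerate}
\item $\mathcal P$ is the set of preferences represented by $\sum_iv_i(f_i(z))$ as $(v_1,\dots,v_n)$ ranges over $\mathcal V_1\times\dots\times\mathcal V_n$; and
\item $0<\alpha_i(t)<\beta_i(t)<\infty$ for all $i$ and $t\in I_i$, where $\alpha_i(t)$ is the infimum over $\mathcal V_i$ of the right derivatives at $t$, and $\beta_i(t)$ is the supremum of the left derivatives.
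\end{enumerate}
\end{defn}

The first condition says that frames can distort each attribute separately. The second says that they do distort each one, by a bounded amount. As the reference point $r$ ranges over $X$, both conditions hold for constant loss aversion \citep{TK91}. They hold for $v_i(t)=t+\mu(t-r_i)$ with an increasing, loss-averse $\mu$ of bounded slope \citep{KR06}. They also hold for continuous salience of the form $v_i(t)=\bigl(1+\lambda\frac{|t-r_i|}{t+r_i}\bigr)t$ on $(0,\infty)$, with $0<\lambda<2$.

\begin{thm}\label{thm:frames}
If $\mathcal P$ has a separable representation with $n\ge3$, then any other separable representation has $n'=n$ and, after relabeling, each $f_i'$ is a strictly increasing function of $f_i$.
\end{thm}

The scale of $f_i$ cannot be identified here because $\mathcal V_i$ absorbs it. The proof uses only the directions in which the DM is better off under every frame, a local version of the unambiguous choice relation of \citet{BR09}. These directions form a polyhedral cone whose edges reveal the attributes. The next example shows that neither $n\ge3$ nor boundedness can be dropped.

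\begin{example}
Let $f$ be the identity and let every $v_i$ be linear. On $\R^2$, slopes in $[1,2]$ generate the same $\mathcal P$ as slopes in $[5,13]$ applied to the attributes $f'$ of Example \ref{ex:two}. On $\R^3$, slopes in $(1,2)\times(1,\infty)^2$ generate the same $\mathcal P$ as arbitrary positive slopes applied to $(2z_1+z_2+z_3,\,z_2,\,z_3)$.
\end{example}

\section{Related Literature}\label{sec:lit}

The closest work is EM. Their Propositions 2 and 5 identify salience for two observed attributes, given the reference point or its generator. Theorems \ref{thm:main} and \ref{thm:ref} and Proposition \ref{prop:two} recover those inputs. The cost is our richness conditions on $X$ and a continuity requirement on $A$ in place of their generalized average. \citet{La22} axiomatizes salience under risk, where the joint distribution of prizes is observed. \citet{KS13} and \citet{BRS21} discuss how to elicit the components of their models starting from a list of candidate dimensions, building on K\H{o}szegi and Rabin's treatment of hedonic dimensions. \citet{So22} tests the two range models with attributes set by the experimenter. To our knowledge, no earlier result recovers an unknown attribute map in any of these models.

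Attributes are subjective in several other theories. \citet{dCE12} derive two ordinal criteria from choices that resolve a conflict between them. \citet{OOR15} derive a collection of attributes that governs the attraction effect. \citet{GNP14} derive discrete attributes from random choice, and \citet{DL16} study which properties of an option motivate choice. Our results concern the continuous attributes of the weighting models used in applications. In spirit they resemble the uniqueness of the subjective state space in \citet{DLR01}, where a departure from the standard model likewise reveals how the DM describes her problem. There is also a parallel with nonlinear independent component analysis, surveyed by \citet{HKM23}, in which variation across environments identifies latent coordinates from probability distributions.

Reference points are inferred from choice by \citet{OOR15} and \citet{KMS23}. In those papers the reference is a member of the menu, whereas ours is any point of a space that must itself be inferred. \citet{BC23} show that reference-dependent demand has almost no empirical content when reference points are left unmodeled. Theorem \ref{thm:ref} shows that, for a salient thinker observed on all menus, continuity can take the place of a parametric model of the reference point.

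Three questions remain open: an axiomatization with subjective attributes, a classification of the two-attribute exceptions, and identification of salience from menus of bounded size.

\appendix

\section{Proofs for Sections \ref{sec:cat} and \ref{sec:bgs}}

Primed functions are evaluated at alternatives through $f'$. Since $f$ and $f\times f$ are continuous and open, preimages of open dense sets are open and dense, and nonempty open subsets of $Z$ are infinite. If $p$ is an open map and $H\circ p$ is continuous, then $H$ is continuous on the image of $p$. We write $e_i$ for the $i$th unit vector.

\subsection{Proof of Theorem \ref{thm:cat}}

\begin{lemma}\label{lem:probe}
Let $B$ be regular in both representations. Suppose that, against $B$, the alternatives $z$ and $y$ are in categories $k$ and $l$ in the first representation and $k'$ and $l'$ in the second. If $z$ is exposed in either, then $U^k(z)-U^l(y)$ and $U'^{k'}(z)-U'^{l'}(y)$ have the same sign.
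\end{lemma}
\begin{proof}
We may assume that $z\ne y$ and that $z$ is exposed in the first representation. For each entry $b$ of $B$, choose $m$ alternatives within $1/m$ of $b$ under both $f$ and $f'$. Take all of these distinct from one another and from $z$ and $y$. Let $S_m$ consist of them together with $z$ and $y$.

In each representation, $\mu_{S_m}\to\mu_B$ with supports in a compact set, so the reference points converge. Hence, for large $m$, $z$ and $y$ have the stated categories against $S_m$. By continuity of $\Ub$, $z$ also beats every member of $S_m\setminus\{z,y\}$ in the first representation. Thus $c(S_m)\subseteq\{z,y\}$. In both representations, $c(S_m)$ is then the set of maximizers over $\{z,y\}$.
\end{proof}

Suppose that $z$, $B$, $k$, and $l$ satisfy the hypotheses of part (2). These hypotheses persist on a neighborhood of $z$. By Lemma \ref{lem:probe}, $U^k$ and $U'^l$ order that neighborhood identically; say that $k$ and $l$ \emph{match at} $z$.

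Now fix any $z$ and $k$. A one-element list $(b)$ is regular and has reference point $f(b)$. By Structure, the set of $b$ against which $z$ is in category $k$ and exposed is nonempty and open. By Definition \ref{def:cat}(1), it contains a $b$ against which $z$ is also categorized in the second representation. So $k$ matches some $l$ at $z$. This $l$ is unique by Definition \ref{def:cat}(2) and openness of $f'$.

The same holds with the representations interchanged, so matching at $z$ is a bijection $\tau_z$. A match at $z$ is a match at all nearby points, so $\tau_z$ is locally constant in $z$. Since $Z$ is connected, it is constant, and both parts follow. \hfill\qedsymbol

\subsection{Preliminary lemmas}
The first lemma is a standard Pexider argument.

\begin{lemma}\label{lem:affine}
Let $O\subseteq\R^n$ be an open box with $n\ge2$, let every $w_i$ be nonzero, and let every $\psi_i$ be continuous. If $\sum_i\psi_i(x_i)$ is a function of $w\cdot x$ on $O$, then each $\psi_i$ is affine on the $i$th side of $O$, with slope $\gamma w_i$ for a common $\gamma$.
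\end{lemma}
\begin{proof}
Fix $i\ne j$. For $x$ near a given point and small $h$, comparing $x+(h/w_i)e_i$ with $x+(h/w_j)e_j$ gives
\[
\psi_i(x_i+h/w_i)-\psi_i(x_i)=\psi_j(x_j+h/w_j)-\psi_j(x_j).
\]
The right side does not depend on $x_i$, so $\psi_i$ satisfies Jensen's equation locally. Being continuous, it is locally affine and hence affine. The display then gives the slopes.
\end{proof}

For the rest of this appendix, fix two BGS representations of $c$ and the bijection $\tau$ of Theorem \ref{thm:cat}. Since $n!=n'!$, we have $n=n'$. Let $G$ be the set of pairs $(z,b)$ with no salience ties in either representation. It is symmetric and open, and all of its sections are dense.

Call $(x,r)$ \emph{clear} if $\min_\pi U^\pi(x)>\Ub(r)$, and call $(z,b)$ clear if $(f(z),f(b))$ is. This is an open condition. Any pair can be made clear by changing any one attribute $k$: raise $x_k$ if $I_k$ is unbounded above, and otherwise lower $r_k$. Let $R(z,b)$ be the set of rankings obtained by breaking ties in the ordering of $s_1(z,b),\dots,s_n(z,b)$.

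\begin{lemma}\label{lem:closure}
If $R'=\tau R$ on a dense subset of $G\cap O$, where $O\subseteq Z\times Z$ is open, then $R'=\tau R$ on all of $O$. In particular, $R'=\tau R$ at every pair that is clear in either representation.
\end{lemma}
\begin{proof}
By continuity, only rankings in $R(z,b)$ occur near $(z,b)$. Conversely, moving $x_i$ away from $r_i$ raises $\sigma_i(x_i,r_i)$ strictly and continuously, so small moves can break ties in any desired way. As $f$ is open, each member of $R(z,b)$ occurs on a nonempty open subset of every neighborhood of $(z,b)$.

For $(z,b)\in O$, it follows that $R(z,b)$ is exactly the set of rankings that occur on the given dense set in every neighborhood of $(z,b)$. The same is true of $R'(z,b)$, which proves the first claim. The second follows from Theorem \ref{thm:cat}(2).
\end{proof}

Two rankings are \emph{adjacent} if they differ by a swap of two consecutively ranked attributes. The set $R(z,b)$ has exactly two elements if and only if exactly one pair of attributes is tied, and its two elements are then adjacent.

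\begin{lemma}\label{lem:wall}
If $\pi$ and $\rho$ are adjacent, there is a clear pair $(z,b)$ with $f(z)\gg f(b)$ and $R(z,b)=\{\pi,\rho\}$.
\end{lemma}
\begin{proof}
Fix $x^0\in X$. For $t\in\R^n_+$, let $(x_l,r_l)=(x_l^0+t_l,x_l^0)$ if $I_l$ is unbounded above, and $(x_l,r_l)=(x^0_l,x^0_l-t_l)$ otherwise. Then $\varsigma_l(t_l)=\sigma_l(x_l,r_l)$ increases strictly and continuously from zero. There is a $T>0$ such that $(x,r)$ is clear whenever some $t_l\ge T$.

Consider the ordering that agrees with $\pi$ except that it ties the two swapped attributes. Among its one or two top attributes, choose the $l$ with the smallest $\varsigma_l(T)$ and set $t_l=T$. A second top attribute can be given the same salience by the intermediate value theorem. The remaining attributes can be given small positive saliences in the required order. Take $z\in f^{-1}(x)$ and $b\in f^{-1}(r)$.
\end{proof}

\begin{lemma}\label{lem:levels}
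If $U'^{\tau\pi}=\gamma_\pi U^\pi+\eta_\pi$ on $Z$ for every $\pi$, then $\gamma_\pi$ and $\eta_\pi$ do not depend on $\pi$.
\end{lemma}
\begin{proof}
It suffices to compare adjacent rankings $\pi$ and $\rho$. Take $(z,b)$ from Lemma \ref{lem:wall}, and let $r=f(b)$ and $C_\pi=\{x\gg r:(x,r)\in\Omega^\pi\}$. The map $x\mapsto(\sigma_i(x_i,r_i))_i$ is a homeomorphism from $\{x\in X:x\gg r\}$ onto an open box with lower corner $0$. It sends $C_\pi$ to a convex set with $0$ in its closure. So $C_\pi$ is open and connected, and its closure contains both $r$ and $f(z)$.

Since $U^\pi(r)\le\Ub(r)<U^\pi(z)$, the set $U^\pi(C_\pi)$ contains an interval $J=(\Ub(r),\Ub(r)+\epsilon)$. Shrinking $\epsilon$, so does $U^\rho(C_\rho)$. For $t,\hat t\in J$, choose $y\in f^{-1}(C_\pi)$ and $\hat y\in f^{-1}(C_\rho)$ with $(y,b),(\hat y,b)\in G$ and with $U^\pi(y)$ and $U^\rho(\hat y)$ arbitrarily close to $t$ and $\hat t$. Both are exposed against $b$. Applying Lemma \ref{lem:probe} and taking limits gives $\gamma_\pi t+\eta_\pi\ge\gamma_\rho\hat t+\eta_\rho$ when $t>\hat t$, and the reverse when $t<\hat t$. The two affine functions therefore agree on $J$.
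\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Step 1: $\tau$ preserves adjacency.} Let $\pi$ and $\rho$ be adjacent, and take $(z,b)$ from Lemma \ref{lem:wall}. By Lemma \ref{lem:closure}, $R'(z,b)=\{\tau\pi,\tau\rho\}$, so $\tau\pi$ and $\tau\rho$ are adjacent. The same argument applies to $\tau^{-1}$. Hence $\tau$ preserves distance in the adjacency graph. The distance between two rankings in this graph is the number of pairs that they order differently.

\medskip\noindent\emph{Step 2: pairs of attributes correspond.} Let $H_{ij}$ be the set of rankings that place $i$ above $j$. Choose adjacent $\pi\in H_{ij}$ and $\rho\in H_{ji}$. They disagree only about $\{i,j\}$, so $H_{ij}$ is the set of rankings closer to $\pi$ than to $\rho$.\footnote{This way of recovering a cut from an edge is due to \citet{Dj73}.} By Step 1, $\tau H_{ij}=H_{i'j'}$ for an ordered pair $(i',j')$ that depends on $(i,j)$. Now $s_i>s_j$ holds exactly when $R\subseteq H_{ij}$. So Lemma \ref{lem:closure} gives
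\begin{equation}\label{eq:pair}
s_i(z,b)>s_j(z,b)\iff s'_{i'}(z,b)>s'_{j'}(z,b)
\end{equation}
at every pair that is clear in either representation.

\medskip\noindent\emph{Step 3: agreement on a pair is revealed.} For a set $P$ of attributes, let $E_P$ be the set of $(y,\hat y)$ with $f_l(y)=f_l(\hat y)$ for all $l\in P$. We claim that $E_{\{i,j\}}=E'_{\{i',j'\}}$.

Suppose that $(y,\hat y)\notin E_{\{i,j\}}$. Since $\tau H_{ji}=H_{j'i'}$, we may assume that $f_i(y)\ne f_i(\hat y)$. Choose $p\in Z$ with $f_i(p)=f_i(\hat y)$ and $f_j(p)=f_j(y)$. Then $s_i>s_j$ holds at $(p,y)$ and fails at $(p,\hat y)$.

Because $n\ge3$, there is a third attribute $k$, and $f_k(p)$ is still free. If $I_k$ is unbounded above, take it so large that $(p,y)$ and $(p,\hat y)$ are clear. Otherwise take it so low that $(y,p)$ and $(\hat y,p)$ are clear. By \eqref{eq:pair} and symmetry of salience, $s'_{i'}>s'_{j'}$ holds at $(p,y)$ and fails at $(p,\hat y)$. Thus $(y,\hat y)\notin E'_{\{i',j'\}}$. Interchanging the representations proves the claim.

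\medskip\noindent\emph{Step 4: single attributes correspond.} Since $f$ is onto a product, the composition of the relations $E_P$ and $E_Q$ is $E_{P\cap Q}$, where $E_\emptyset=Z\times Z$. The same is true of $f'$. For distinct $i,j,k$, Step 3 therefore gives two-element sets $P$ and $Q$ with
\[
E_{\{i\}}=E_{\{i,j\}}\circ E_{\{i,k\}}=E'_P\circ E'_Q=E'_{P\cap Q}.
\]
Here $P\neq Q$ because $E_{\{i,j\}}\ne E_{\{i,k\}}$, and $P\cap Q\neq\emptyset$ because $E_{\{i\}}\ne Z\times Z$. So $P\cap Q$ is a singleton.

The relations $E_{\{i\}}$ are distinct, so we can relabel to obtain $E_{\{i\}}=E'_{\{i\}}$ for every $i$. Then $f'_i=\phi_i\circ f_i$ for a bijection $\phi_i:I_i\to I_i'$, which is continuous because $f_i$ is open. Moreover, $E'_{\{i',j'\}}=E_{\{i,j\}}=E'_{\{i,j\}}$, so $\{i',j'\}=\{i,j\}$.

\medskip\noindent\emph{Step 5: salience.} By Step 4, changing a third attribute affects neither side of \eqref{eq:pair}. Such a change can make any pair clear, so \eqref{eq:pair} holds at every pair. If $z$ and $b$ agree in attribute $j$ but not in $i$, then $s_i>s_j$ and $s_i'>s_j'$. This rules out $(i',j')=(j,i)$. Hence $\tau$ is the identity and (E2) holds.

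\medskip\noindent\emph{Step 6: scales.} By Theorem \ref{thm:cat}(1), the functions $w^\pi\cdot x$ and $\sum_iw'^\pi_i\phi_i(x_i)$ order a neighborhood of each $x\in X$ identically. By Lemma \ref{lem:affine}, each $\phi_i$ is locally affine and hence affine. Its slope $a_i$ satisfies $a_iw_i'^\pi=\gamma_\pi w_i^\pi$, and $\gamma_\pi>0$ because the orders agree. This gives (E1) and $U'^\pi=\gamma_\pi U^\pi+\eta_\pi$. Lemma \ref{lem:levels} gives (E3). \hfill\qedsymbol

\subsection{Proof of Corollary \ref{cor:welfare}}
By (E1) and (E3), $a_iw_i'^\pi=\gamma w_i^\pi$. Therefore
\[
\frac{a_i\theta_i'}{a_j\theta_j'}\,(\delta')^{\pi(i)-\pi(j)}=\frac{\theta_i}{\theta_j}\,\delta^{\pi(i)-\pi(j)} .
\]
Taking $\pi(i)-\pi(j)=1$ and then $-1$ shows that $\delta'=\delta$ and that $(a_i\theta_i')_i$ is proportional to $\theta$. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{thm:ref}}
Use (E1) to identify $X'$ with $X$. By (E2), the two representations then have the same sets $\Omega^\pi$, and $\tau$ is the identity. Let $r=r(B)$ and $r'=r'(B)$, and suppose that $r_i\ne r_i'$. Pick $j\notin\{i,k\}$, set $x_i=r_i'$, and take $x_j\ne r'_j$ close to $r_j$. Then $i$ is strictly more salient than $j$ at $(x,r)$ and strictly less salient at $(x,r')$.

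Take $x_k$ so large that $\min_\pi U^\pi(x)>\Ub(b)$ for all $b\in B$. A small perturbation of $x$ preserves these inequalities and removes all ties against both $r$ and $r'$. An alternative with these attributes is exposed and has different categories in the two representations, contradicting Theorem \ref{thm:cat}(2). \hfill\qedsymbol

\subsection{Proof of Proposition \ref{prop:two}}
Name each category after its more salient attribute.

\medskip\noindent\emph{Step 1: $f'$ is an affine function of $f$.} Let $p=U^1\circ f$ and $q=U^2\circ f$. The map $(p,q)$ is an invertible linear function of $f$, so it is open. By Theorem \ref{thm:cat}(1), near any alternative we have $U'^{\tau1}=F_1(p)$ and $U'^{\tau2}=F_2(q)$ for continuous, strictly increasing $F_1$ and $F_2$. Write
\[
f_2=\nu_1p+\nu_2q,\qquad f_2'=\nu_1'F_1(p)+\nu_2'F_2(q).
\]
All four coefficients are nonzero because the weight vectors are strictly positive. Since $f_2'$ is a function of $f_2$, Lemma \ref{lem:affine} shows that $F_1$ and $F_2$ are locally affine.

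Their coefficients are locally constant on the connected space $Z$, so they are constant. By Lemma \ref{lem:levels}, $U'^{\tau k}=\gamma U^k+\eta$ for $k=1,2$, with $\gamma>0$. Thus $f'$ is an invertible affine function of $f$. Since $f'_2$ is increasing in $f_2$, it has the form
\[
f_1'=a_1(f_1+\lambda f_2)+\kappa_1,\qquad f_2'=a_2f_2+\kappa_2,\qquad a_2>0 .
\]
Comparing coefficients of $f_1$ in $U'^{\tau1}=\gamma U^1+\eta$ gives $a_1>0$.

\medskip\noindent\emph{Step 2: the categories correspond everywhere.} We adapt an argument from the proof of EM's Proposition 5. Take $(z,b)\in G$ with $\Ub(z)>\Ub(b)$, and choose $k$ with $U^k(z)=\Ub(z)$. If $z$ is in category $k$ against $b$ in the first representation, it is exposed there. If it is in category $\tau k$ in the second, it is exposed there by Step 1. By Theorem \ref{thm:cat}(2), each of these events implies the other. There are only two categories, so $R'(z,b)=\tau R(z,b)$.

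By symmetry of salience, the same holds when $\Ub(z)<\Ub(b)$. These pairs are dense, so Lemma \ref{lem:closure} gives $R'=\tau R$ everywhere.

\medskip\noindent\emph{Step 3: $\lambda=0$.} Suppose not. Since $X'$ is a box, $I_1+\lambda x_2$ does not depend on $x_2$, so $I_1=\R$. By symmetry of $\sigma_2$, the set $\Omega^2$ is invariant under exchanging $x_2$ and $r_2$. By Step 2, it is also invariant under the corresponding exchange in the primed coordinates. With $d=x_2-r_2$, the latter exchange is
\[
(x_1,x_2;\,r_1,r_2)\mapsto(x_1+\lambda d,\,r_2;\ r_1-\lambda d,\,x_2).
\]
Composing the two exchanges adds $\lambda d$ to $x_1$, subtracts it from $r_1$, and leaves $x_2$ and $r_2$ fixed.

Choose $x_2\ne r_2$ with $\sigma_2(x_2,r_2)<\sigma_1(1,-1)$. Then $(0,x_2;0,r_2)\in\Omega^2$, so $(m\lambda d,x_2;-m\lambda d,r_2)\in\Omega^2$ for every positive integer $m$. This is false once $m|\lambda d|\ge1$, so $\lambda=0$. Two alternatives that differ only in attribute 1 now give category 1 in both representations. Hence $\tau$ is the identity, and (E1)--(E3) hold.

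\medskip\noindent\emph{Step 4: reference points.} Identify $X'$ with $X$, and suppose that $r_i(B)\ne r_i'(B)$. Let $j$ be the other attribute. Replace $B$ with a list that has the same values of attribute $i$ and a constant value $t$ of attribute $j$. As the generators are coordinatewise, $r_i$ and $r_i'$ are unchanged and $r_j=r_j'=t$.

For $x_i>\max\{r_i,r_i'\}$, choose $x_j>t$ with $\sigma_j(x_j,t)$ strictly between $\sigma_i(x_i,r_i)$ and $\sigma_i(x_i,r_i')$. Then $x$ has different categories against $r$ and $r'$. As $x_i\uparrow\sup I_i$, these saliences diverge, so $x_j\to\sup I_j$. One of the two suprema is infinite, so $x$ is eventually exposed. This contradicts Theorem \ref{thm:cat}(2). \hfill\qedsymbol

\section{Proofs for Section \ref{sec:other}}

\subsection{Proof of Theorem \ref{thm:range}}
Write $\bx(\cdot)$ for the smallest closed box containing the listed points.

\medskip\noindent\emph{Step 1: the formula for $[S]$.} If $f(z)\in\bx(f(S))$, then adding $z$ to a menu $T\supseteq S$ changes no weight, so $z\in[S]$.

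Conversely, let $x=f(z)$ and suppose that $x_i\notin[\min_Sf_i,\max_Sf_i]$. Choose $m,M\in X$ such that $m\ll f(y)\ll M$ for all $y\in S$, $m_l<x_l<M_l$ for all $l\ne i$, and $x_i\notin[m_i,M_i]$. If $x_i>M_i$, take $M_i$ so close to $x_i$ that
\[
(x_i-M_i)\,g_i(x_i-m_i)<\sum_{l\ne i}(M_l-x_l)\,g_l(M_l-m_l).
\]
If instead $x_i<m_i$, then $x\ll M$. In either case, $M$ has a higher value than $x$ under the weights generated by $\bx(m,M,x)$.

Fix $j\ne i$ and put $\omega_l=g_l(M_l-m_l)$. Let $T$ consist of $S$ and three alternatives with attributes $m$, $M-(\epsilon/\omega_i)e_i$, and $M-(\epsilon/\omega_j)e_j$. For small $\epsilon>0$, $T$ spans $\bx(m,M)$, and the last two alternatives are tied and dominate the rest. So $c(T)$ consists of those two. Adding $z$ changes the weight on $i$ and no other weight, which breaks the tie. For small $\epsilon$, both still beat $z$. Thus $c(T\cup\{z\})\cap T$ is a singleton, and $z\notin[S]$.

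\medskip\noindent\emph{Step 2: attributes.} By Step 1, $z\in[\{y\}]$ if and only if $f(z)=f(y)$, and likewise for $f'$. So $f'=\phi\circ f$ for a bijection $\phi:X\to X'$. Step 1 also gives $\phi(\bx(x,y))=\bx(\phi(x),\phi(y))$.

Distinct points $x$ and $y$ differ in exactly one coordinate if and only if, for all $p,q\in\bx(x,y)$, either $p\in\bx(x,q)$ or $q\in\bx(x,p)$. Hence $\phi$ and $\phi^{-1}$ preserve this property. Fix $o\in X$. The coordinate lines $L_1,\dots,L_n$ through $o$ are the maximal sets containing $o$ whose points differ pairwise in exactly one coordinate. So $n=n'$ and, after relabeling, $\phi$ maps $L_i$ onto the $i$th coordinate line through $\phi(o)$.

For any $x$, the point $(x_i,o_{-i})$ is the unique $p\in L_i$ with $\bx(x,p)\cap L_i=\{p\}$. Thus $\phi$ commutes with projection onto these lines, so $\phi(x)=(\phi_i(x_i))_i$. Each $\phi_i$ is a bijection between intervals that preserves betweenness, so it is monotone and continuous. It is increasing because, from two alternatives that differ only in attribute $i$, both representations select the higher.

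\medskip\noindent\emph{Step 3: scales and weights.} Fix $m\ll M$ in $X$, and let $\Delta=M-m$ and $\Delta'=\phi(M)-\phi(m)$. Let $T$ consist of alternatives with attributes $m$, $M-\epsilon e_1$, and $M-\epsilon e_2$, for a small $\epsilon>0$. Every point of an open box $O\subseteq\bx(m,M)$ close enough to $M$ beats all of $T$. Adding two alternatives from $f^{-1}(O)$ to $T$ changes no range in either representation, and the choice is made from those two. So
\[
\sum_ig_i(\Delta_i)\,x_i\qquad\text{and}\qquad\sum_ig_i'(\Delta_i')\,\phi_i(x_i)
\]
order $O$ identically.

Every $x\in X$ lies in such an $O$. Indeed, start with $M=x$ and translate the whole configuration slightly, which leaves the unprimed weights unchanged. By Lemma \ref{lem:affine}, each $\phi_i$ is therefore affine, with some slope $a_i>0$. For every feasible $\Delta$, the lemma also shows that $a_ig_i'(a_i\Delta_i)/g_i(\Delta_i)$ is the same for all $i$. The $\Delta_i$ vary independently and $n\ge2$, so this ratio is a constant $\gamma$. \hfill\qedsymbol

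\subsection{Proof of Theorem \ref{thm:frames}}

\emph{Step 1: the cone of unambiguous improvements.} Fix $z$, and let $T(z)$ be the closure of
\[
\{h\in\R^N:\text{ for each }{\succsim}\in\mathcal P,\ z+\epsilon h\succ z\text{ for all sufficiently small }\epsilon>0\}.
\]
This set depends only on $\mathcal P$. Write $\alpha_i$ and $\beta_i$ for their values at $f_i(z)$, and let $d=Df(z)h$. The right derivative of $\sum_iv_i(f_i(z+\epsilon h))$ at $\epsilon=0$ is $\sum_i\xi_id_i$, where $\xi_i$ is the right derivative of $v_i$ if $d_i\ge0$ and the left derivative otherwise. Its infimum over $\prod_i\mathcal V_i$ is
\[
\Psi(d)=\min_{\xi\in Q}\xi\cdot d,\qquad Q=\prod_i[\alpha_i,\beta_i].
\]
So $h$ belongs to the set above if $\Psi(d)>0$ and does not if $\Psi(d)<0$. Since $\Psi$ is continuous and strictly increasing and $Df(z)$ is onto, $T(z)=Df(z)^{-1}(C)$ for the cone $C=\{d:\Psi(d)\ge0\}$.

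The cone $C$ contains no line, because $\Psi(d)+\Psi(-d)=-\sum_i(\beta_i-\alpha_i)|d_i|$. Hence $\ker Df(z)=T(z)\cap(-T(z))=\ker Df'(z)$. It follows that $n=n'$ and that $Df'(z)=L\,Df(z)$ for an invertible matrix $L$ with $LC=C'$.

\medskip\noindent\emph{Step 2: the edges of $C$.} For $i\ne j$, let $q^{ij}=e_i/\alpha_i-e_j/\beta_j$. For $\xi\in Q$, we have $\xi\cdot q^{ij}\ge0$, with equality if and only if $\xi_i=\alpha_i$ and $\xi_j=\beta_j$.

Conversely, suppose that $\xi\cdot q^{ij}\ge0$ for all $i\neq j$. Combining the inequalities for $q^{ij}$ and $q^{ji}$ gives $\xi_i\ge\frac{\alpha_i\alpha_j}{\beta_i\beta_j}\xi_i$, so $\xi\ge0$. Then $\max_j\xi_j/\beta_j\le\min_i\xi_i/\alpha_i$, and $\xi\in tQ$ for any $t$ between these two numbers. The cone generated by $Q$ is therefore the dual of the cone generated by the $q^{ij}$. By Farkas' lemma, the $q^{ij}$ generate $C$.

A vector $\xi\in Q$ with $\xi_i=\alpha_i$, $\xi_j=\beta_j$, and all other coordinates interior annihilates $q^{ij}$ and no other generator. So the extreme rays of $C$ are exactly the $n(n-1)$ distinct rays through the $q^{ij}$.

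\medskip\noindent\emph{Step 3: the axes.} Call two extreme rays \emph{opposed} if no nonzero element of the dual cone of $C$ annihilates both. This relation is preserved by $L$. By Step 2, $q^{ij}$ and $q^{kl}$ are opposed if and only if $k=j$ or $l=i$.

The rays opposed to $q^{ij}$ are thus $q^{ji}$ and, for each $l\notin\{i,j\}$, the rays $q^{jl}$ and $q^{li}$. The latter two are opposed to each other, whereas $q^{ji}$ is opposed to none of them. This characterizes $q^{ji}$ in terms of $q^{ij}$. Hence $L$ maps each pair of rays $\{q^{ij},q^{ji}\}$ to a pair of the same kind in $C'$.

Since $\alpha_i\alpha_j<\beta_i\beta_j$, the vectors $q^{ij}$ and $q^{ji}$ span the plane of $e_i$ and $e_j$. So $L$ maps coordinate planes to coordinate planes. When $n\ge3$, the coordinate axes are exactly the lines in which two such planes intersect. Thus $L$ permutes the axes. It preserves their orientation because $e_i\in C$ and $-e_j\notin C'$ for all $i$ and $j$.

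\medskip\noindent\emph{Step 4: integration.} The matrix $L$ varies continuously with $z$, and $Z$ is connected, so the permutation is constant. After relabeling, $Df_i'(z)$ is a positive multiple of $Df_i(z)$ at every $z$. Hence $f_i'$ is locally constant on each level set of $f_i$, and so is constant on it by connectedness. Thus $f_i'=\phi_i\circ f_i$. Differentiating along a line transverse to a level set shows that $\phi_i$ has a positive derivative everywhere. \hfill\qedsymbol

\end{document}
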